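\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\vp}{\varphi}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\DG}{\Delta_\Gamma}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\av}[1]{\langle #1\rangle_\Gamma}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Short Proofs of Well-posedness and Long-time Behavior\\
for a Bulk-surface Cahn-Hilliard-diffusion System\\ with Singular Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We revisit a model of lipid rafts that couples a Cahn-Hilliard system on a cell membrane to diffusion in the cell. For singular potentials, Wu and Xu proved well-posedness, instantaneous regularity with separation from the pure states, and convergence to equilibrium, as well as well-posedness and the existence of a global attractor for a reduced surface model. We give a short proof of all five theorems. When the mass exchange is prescribed, the membrane equations form a forced gradient flow. One estimate for the difference of two such flows then yields existence for the coupled problem, uniqueness and smoothing. Separation follows by comparison with a linear elliptic equation. We use no regularized potential, Galerkin scheme or large diffusion limit.
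\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\mathbb{R}^3$ is a bounded domain whose boundary $\Gamma$ is smooth and connected, and $T>0$. Our subject is the system
\begin{subequations}\label{sys}
\begin{alignat}{2}
&\partial_tu=D\Delta u &\qquad&\text{in }\Omega\times(0,T),\label{s.a}\\
&D\partial_{\mathbf n}u=-q &&\text{on }\Gamma\times(0,T),\label{s.b}\\
&\partial_t\vp=\DG\mu,\qquad \mu=-\DG\vp+W'(\vp)-\tfrac12\eta &&\text{on }\Gamma\times(0,T),\label{s.c}\\
&\partial_tv=\DG\eta+q,\qquad \eta=\tfrac2\delta(2v-1-\vp) &&\text{on }\Gamma\times(0,T),\label{s.d}
\end{alignat}
\end{subequations}
with $(u,\vp,v)|_{t=0}=(u_0,\vp_0,v_0)$. Here $D,\delta>0$ are constants, $\mathbf n$ is the outer normal and $\DG$ is the Laplace-Beltrami operator. As in \cite{WX}, the interface width is set equal to one.

The model is due to Garcke, Kampmann, R\"atz and R\"oger \cite{GKRR}. The phase function $\vp\in[-1,1]$ records the lipid composition of the membrane $\Gamma$. The functions $u$ and $v$ are the cholesterol concentrations in the cell and on the membrane, and $q$ is the rate of exchange between them. Both $\int_\Gamma\vp\dS$ and $\int_\Omega u\,\mathrm{d}x+\int_\Gamma v\dS$ are conserved. The Ginzburg-Landau, surface and total energies are
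\[
E(\vp)=\int_\Gamma\Big(\frac12|\nG\vp|^2+W(\vp)\Big)\dS,\quad
\mathcal F=E(\vp)+\frac\delta8\int_\Gamma\eta^2\dS,\quad
\mathcal E=\mathcal F+\frac12\int_\Omega u^2\,\mathrm{d}x .
\]
The potential to keep in mind is
$W(r)=\frac\theta2[(1+r)\ln(1+r)+(1-r)\ln(1-r)]-\frac{\theta_0}2r^2$.

Two exchange laws are singled out in \cite{GKRR}. In the \emph{equilibrium case} $q=-A(\eta-u)$ with $A\ge0$, the energy $\mathcal E$ cannot increase. The \emph{non-equilibrium case} is represented by
\begin{equation}\label{q2}
q=B_1u(1-v)-B_2v,\qquad B_1,B_2>0 .
\end{equation}
For fast bulk diffusion one takes $u=u(t)$ constant in space. This gives the \emph{reduced system}, which consists of \eqref{s.c}--\eqref{q2} and
\begin{equation}\label{red}
|\Omega|u(t)+\int_\Gamma v(t)\dS=M,
\end{equation}
where $M>0$ is the total mass of cholesterol.

Abels and Kampmann \cite{AK} analyzed both systems for a quartic potential. Singular potentials were treated by Wu and Xu \cite{WX}, whose work is the closest to ours. They regularize the potential, solve a Galerkin system and pass to two limits. For regularity they return to the approximation with smoother data. Their convergence proof describes the $\omega$-limit set and covers it by {\L}ojasiewicz neighborhoods. They solve the reduced system by cutting off $q$ and letting $D\to+\infty$.

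We reprove Theorems 2.1--2.5 of \cite{WX}, under the same numbers, as follows.
\begin{itemize}
\item[(1)] We replace $q$ by a given function $g$. The surface equations become a gradient flow, and the solution depends on $g$ with an arbitrarily small Lipschitz constant in a weighted norm. Existence and uniqueness follow from the fixed point theorems of Schauder and Banach. The subdifferential approach to the Cahn-Hilliard equation comes from \cite{KNP,AW}, and the test functions for differences are those of \cite{AK,WX}.
\item[(2)] The same difference estimate, applied to time translates, regularizes every weak solution; this use of difference quotients is standard. Separation is obtained from one comparison function and Trudinger's inequality. Exponential integrability is the classical ingredient in two dimensions \cite{MZ,GGM,GGG}. The comparison takes the place of the estimates on $F''(\vp)$ used in \cite{WX} and of the De Giorgi iteration of \cite{GP}.
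\item[(3)] For convergence we use Simon's method \cite{Si}, with the energy corrected by the tail of the forcing as in \cite{HT,CJ,WX}. A short contradiction argument replaces the study of the $\omega$-limit set. A different approach, for equations whose solutions are not known to regularize, is developed in \cite{GrP}.
\item[(4)] In the reduced system $u$ solves a closed ordinary differential equation, as observed in \cite{GKRR}. Solving it first turns the reduced problem into a special case of (1), and the attractor is then obtained from (2).
\end{itemize}
No result of \cite{WX} is used. In particular, we prove the elliptic lemma and the {\L}ojasiewicz-Simon inequality that we need. The large diffusion limit, an intermediate step in \cite{WX}, is bypassed and is not reproved here.

\medskip
\emph{Plan of the paper}. Section \ref{sec:main} contains the tools and the statements. Section \ref{sec:well} treats well-posedness and regularity, Section \ref{sec:conv} convergence to equilibrium, and Section \ref{sec:red} the reduced system.

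\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

We write $V=H^1(\Gamma)$, and $(\cdot,\cdot)$, $\|\cdot\|$ for the inner product and norm of $L^2(\Gamma)$. For $u\in H^1(\Omega)$, $\|u\|$ is the norm of the trace. The mean of $f\in V'$ is $\av f$, and $f^\circ=f-\av f$. The subscript in $V_0'$ and $L^2_0$ indicates mean zero on $\Gamma$. On $V_0'$ we use $\cN=(-\DG)^{-1}$ and the Hilbert norm $\|f\|_*=\|\nG\cN f\|$. Recall that
\begin{equation}\label{int}
|(f^\circ,h^\circ)|\le\|f^\circ\|_*\|\nG h\|,\qquad
\|u\|^2\le C\|u\|_{H^1(\Omega)}\|u\|_{L^2(\Omega)}
\end{equation}
for $f\in L^2(\Gamma)$, $h\in V$ and $u\in H^1(\Omega)$. Along a solution we abbreviate
\[
Y=\big(\|\nG\mu\|^2+\|\nG\eta\|^2\big)^{1/2}.
\]

\textbf{Basic assumptions}.
\begin{itemize}
\item[\textbf{(H1)}] $W(r)=F(r)-\frac{\theta_0}2r^2$, where $\theta_0\in\mathbb R$, $F\in C([-1,1])\cap C^3((-1,1))$, $F''\ge\theta>0$ and $F'(r)\to\pm\infty$ as $r\to\pm1$.
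\item[\textbf{(H2)}] $F''\le b\,e^{b|F'|}$ on $(-1,1)$ for some $b>0$.
\item[\textbf{(H3)}] $q=q(t,y)$ is measurable in $t$ and continuous in $y=(u,\vp,v)\in\mathbb R^3$, and $|q(t,y)|\le L(1+|y|)$.
\item[\textbf{(H4)}] $q=-A(t)(\eta-u)$ with $0\le A\in L^\infty(0,+\infty)$.
\end{itemize}
Note that (H4) implies (H3). These hypotheses are slightly weaker than those of \cite{WX}: $F''$ need not be monotone near $\pm1$, and $A$ need not be differentiable.

Put $\cK=\{\vp\in V:|\vp|\le1\}$. Initial data are \emph{admissible} if
\[
u_0\in L^2(\Omega),\qquad \vp_0\in\cK,\qquad |\av{\vp_0}|<1,\qquad v_0\in L^2(\Gamma).
\]
A constant is \emph{structural} if it depends only on $\Omega$, $W$ and the coefficients. It \emph{depends on the data} if it also involves a bound for $\|u_0\|_{L^2(\Omega)}+\|\vp_0\|_V+\|v_0\|$ and a number $m<1$ with $|\av{\vp_0}|\le m$.

\medskip
\textbf{Analytic tools}. Besides linear elliptic and parabolic theory and the usual compactness and fixed point theorems, we quote the following classical facts.
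\begin{itemize}
\item[\textbf{(T1)}] \cite[Lemma 3.3, Theorem 3.6, Proposition 3.12]{Br}. Let $\mathcal H$ be a Hilbert space and $\Phi:\mathcal H\to(-\infty,+\infty]$. Suppose that $\Phi+\lambda|\cdot|^2$ is convex and lower semicontinuous for some $\lambda\ge0$. If $\Phi(x_0)<+\infty$ and $f\in L^2(0,T;\mathcal H)$, there is $x\in H^1(0,T;\mathcal H)$ with $x(0)=x_0$ such that, for almost all $t$,
\[
\Phi(x+y)\ge\Phi(x)+(f-x',y)_{\mathcal H}-\lambda|y|^2\qquad\forall\,y\in\mathcal H .
\]
Moreover, $\Phi(x(\cdot))$ is absolutely continuous with derivative $(f-x',x')_{\mathcal H}$.
\item[\textbf{(T2)}] \cite{Tr,Au}. For each $c>0$, $\|e^{c|G|}\|$ is bounded on bounded subsets of $V$.
\item[\textbf{(T3)}] \cite{Lo}. If $f$ is real analytic near $0\in\mathbb R^n$, there are $\gamma\in(1,2]$ and $C$ with $|f(\xi)-f(0)|\le C|\nabla f(\xi)|^\gamma$ near $0$.
\item[\textbf{(T4)}] \cite[Lemma 7.1.1]{He}. If $0\le y\in L^1(0,T)$ satisfies $y(t)\le ct^{-1/2}+c\int_0^t(t-s)^{-3/4}y(s)\,\mathrm ds$ a.e., then $y(t)\le C(c,T)\,t^{-1/2}$ a.e.
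\item[\textbf{(T5)}] \cite[Chapter I, Theorem 1.1]{Te}. A semigroup $\mathcal S(t)$ of continuous maps on a complete metric space with a compact absorbing set $\mathcal B$ has a unique global attractor, namely $\bigcap_{s\ge0}\overline{\bigcup_{t\ge s}\mathcal S(t)\mathcal B}\subset\mathcal B$.
\end{itemize}

The singularity of $W$ is handled through the equation
\begin{equation}\label{ell}
-\DG\vp+F'(\vp)=G\qquad\text{on }\Gamma .
\end{equation}
A solution of \eqref{ell} is required to lie in $H^2(\Gamma)$, with $|\vp|<1$ a.e. Set $J(\vp)=\frac12\|\nG\vp\|^2+\int_\Gamma F(\vp)\dS$ for $\vp\in\cK$.

\begin{lemma}\label{lem:ell}
Assume (H1) and let $G\in L^2(\Gamma)$.
\begin{itemize}
\item[(1)] Equation \eqref{ell} has exactly one solution $\vp$, and it is the unique minimizer of $J-(G,\cdot)$ on $\cK$. For $2\le p<+\infty$,
\[
\|\vp\|_{W^{2,p}(\Gamma)}+\|F'(\vp)\|_{L^p(\Gamma)}\le C_p\big(1+\|G\|_{L^p(\Gamma)}\big).
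\]
If $G\in V$, then $\|\DG\vp\|^2\le\|\nG G\|\,\|\nG\vp\|$.
\item[(2)] $J(\vp)+(1-|\av\vp|)\,\big|\int_\Gamma G\dS\big|\le C(1+\|G^\circ\|)$ with $C$ structural.
\item[(3)] If $\psi$ minimizes $J-(G,\cdot)$ among the elements of $\cK$ with a given mean $m_0\in(-1,1)$, then $\psi$ solves \eqref{ell} with right-hand side $G+c$ for some $c\in\mathbb R$.
\item[(4)] If (H2) holds and $\|G\|_V\le R$, then $|\vp|\le1-\sigma$, where $\sigma>0$ depends only on $R$, $F$ and $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By convexity, a solution $\vp$ satisfies
\begin{equation}\label{min}
J(\psi)-(G,\psi)\ge J(\vp)-(G,\vp)+\tfrac\theta2\|\psi-\vp\|^2\qquad\forall\,\psi\in\cK .
\end{equation}
So it suffices to construct one that obeys the estimates.

Let first $G$ be bounded, and choose $k\in(0,1)$ with $\pm F'(\pm k)>\|G\|_{L^\infty(\Gamma)}$. The direct method gives a minimizer $\vp\in\cK$. It satisfies $|\vp|\le k$, since otherwise truncation at $\pm k$ would lower the functional. Hence the Euler-Lagrange equation \eqref{ell} holds and $\vp\in H^2(\Gamma)$. Testing with $|F'(\vp)|^{p-2}F'(\vp)$ gives $\|F'(\vp)\|_{L^p(\Gamma)}\le\|G\|_{L^p(\Gamma)}$, and the $W^{2,p}$ bound follows. If $G\in V$, testing with $-\DG\vp$ gives the last estimate.

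For general $G$, solve with the truncations $G_n$ of $G$ at $\pm n$. These satisfy $|G_n|\le|G|$, and $|\nG G_n|\le|\nG G|$ if $G\in V$. A subsequence of the solutions $\vp_n$ converges to some $\vp$ weakly in $H^2(\Gamma)$, strongly in $V$ and uniformly. Since $\|F'(\vp_n)\|\le\|G\|$, Fatou's lemma gives $|\vp|<1$ a.e. Thus $F'(\vp_n)\to F'(\vp)$ a.e. and weakly in $L^2(\Gamma)$, and the equation and the estimates pass to the limit.

(2) Take $\psi\equiv s\in\{-1,1\}$ in \eqref{min}, with $s\int_\Gamma G\dS\ge0$. This gives
\[
J(\vp)+(s-\av\vp)\int_\Gamma G\dS\le|\Gamma|F(s)+(G^\circ,\vp).
\]

(3) The function $h(s)=\inf\{J(\chi)-(G,\chi):\chi\in\cK,\ \av\chi=s\}$ is finite and convex on $[-1,1]$. It therefore has a subgradient $c|\Gamma|$ at the interior point $m_0$. Then $\psi$ minimizes $J-(G+c,\cdot)$ on all of $\cK$, and (1) applies.

(4) For $k\in(0,1)$ let $w\in H^2(\Gamma)$ solve $-\DG w+\theta w=(G-F'(k))^+$. Then $w\ge0$. Put $z=\vp-k-w$. On $\{z>0\}$ we have $\vp>k$, so there
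\[
-\DG z\le F'(k)-F'(\vp)+\theta w\le-\theta z .
\]
Testing with $z^+$ shows that $z\le0$. Using $H^2(\Gamma)\subset L^\infty(\Gamma)$, the inequality $r^+\le e^{2br}/(2b)$ and (T2), we obtain
\[
\vp\le k+C\|(G-F'(k))^+\|\le k+C_R\,e^{-2bF'(k)} .
\]
Near $r=1$, (H2) says that $|(e^{-bF'})'|\le b^2$, and $e^{-bF'(r)}\to0$ as $r\to1$. Hence $e^{-bF'(k)}\le b^2(1-k)$ for $k$ near $1$. It follows that $\vp\le k+C_Rb^4(1-k)^2\le(1+k)/2$ if $1-k$ is small enough in terms of $R$. The lower bound is symmetric.
\end{proof}

Next, write $E'(\vp)=(-\DG\vp+W'(\vp))^\circ$. The following proof is Simon's reduction argument \cite{Si}.

\begin{lemma}\label{lem:LS}
Let $W$ be real analytic on $(-1,1)$, and let $\psi\in H^2(\Gamma)$ satisfy $\max|\psi|<1$ and $E'(\psi)=0$. There are $\gamma\in(1,2]$ and $C$ such that
\[
|E(\vp)-E(\psi)|\le C\|E'(\vp)\|^\gamma
\]
for all $\vp$ close to $\psi$ in $H^2(\Gamma)$ with $\av\vp=\av\psi$.
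\end{lemma}

\begin{proof}
Let $X=H^2(\Gamma)\cap L^2_0$. Since $X\subset C(\Gamma)$, the function $e(z)=E(\psi+z)$ and its $L^2$-gradient $e'(z)=E'(\psi+z)\in L^2_0$ are analytic near $0\in X$. The linearization $y\mapsto(-\DG y+W''(\psi)y)^\circ$ is self-adjoint in $L^2_0$, with domain $X$ and compact resolvent. Let $P$ be the orthogonal projection onto its finite-dimensional kernel. Then $\Theta=e'+P$ has an invertible derivative at $0$, and so has an analytic local inverse.

Let $f$ be the restriction of $e\circ\Theta^{-1}$ to the kernel. For small $z$ put $z_*=\Theta^{-1}(Pz)$. Then
\[
\|z-z_*\|_X\le C\|\Theta(z)-Pz\|=C\|e'(z)\| .
\]
As $e'$ is Lipschitz near $0$, we have $\|e'\|\le C\|e'(z)\|$ on the segment from $z$ to $z_*$. Therefore
\[
|e(z)-f(Pz)|\le C\|e'(z)\|^2,\qquad|\nabla f(Pz)|\le C\|e'(z_*)\|\le C\|e'(z)\| .
\]
Now apply (T3) to $f$, noting that $f(0)=e(0)$.
\end{proof}

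\subsection{Statement of results}

\subsubsection{The full bulk-surface coupled system}

\begin{definition}[Weak solutions]\label{def}
A weak solution of \eqref{sys} on $[0,T]$ is a tuple $(u,\vp,\mu,v,\eta)$ such that, for all $p\in[2,+\infty)$,
\begin{align*}
&u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)'),\\
&\vp\in L^\infty(0,T;V)\cap L^4(0,T;H^2(\Gamma))\cap L^2(0,T;W^{2,p}(\Gamma))\cap H^1(0,T;V'),\\
&|\vp|<1\ \text{a.e.},\qquad F'(\vp)\in L^2(0,T;L^p(\Gamma)),\qquad\mu\in L^2(0,T;V),\\
&v,\eta\in L^\infty(0,T;L^2(\Gamma))\cap L^2(0,T;V)\cap H^1(0,T;V').
\end{align*}
It attains the initial data, and the formulas for $\mu$ and $\eta$ hold a.e. For almost all $t$, the evolution equations in \eqref{s.c}--\eqref{s.d} hold in $V'$, and
\[
\langle\partial_tu,\xi\rangle+D\int_\Omega\nabla u\cdot\nabla\xi\,\mathrm dx=-(q,\xi)\qquad\forall\,\xi\in H^1(\Omega).
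\]
\end{definition}

\begin{theorem}[Existence and uniqueness]\label{thm:weak}
Assume (H1) and (H3), and let the initial data be admissible.
\begin{itemize}
\item[(1)] For every $T>0$ there is a weak solution on $[0,T]$. Every weak solution satisfies $(u,\vp,v)\in C([0,T];L^2(\Omega)\times V\times L^2(\Gamma))$ and $\vp(t)\in\cK$ for all $t$.
\item[(2)] If $q$ is globally Lipschitz in $y$, uniformly in $t$, the solution is unique.
\item[(3)] Under (H4) the solution is unique, and for all $t>0$
\begin{equation}\label{EE}
\mathcal E(t)+\int_0^t\big(D\|\nabla u\|_{L^2(\Omega)}^2+Y^2+A\|\eta-u\|^2\big)\,\mathrm ds=\mathcal E(0).
\end{equation}
The norm of $(u,\vp,v)$ in $L^\infty(0,+\infty;L^2(\Omega)\times V\times L^2(\Gamma))$ and those of $\|\nabla u\|_{L^2(\Omega)}$ and $Y$ in $L^2(0,+\infty)$ are bounded in terms of the data.
\end{itemize}
\end{theorem}

\begin{theorem}[Regularity]\label{thm:reg}
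Assume (H1)--(H3), and consider any weak solution with admissible data.
\begin{itemize}
\item[(1)] For $t_0\in(0,T)$,
\begin{align*}
&\vp\in L^\infty(t_0,T;H^3(\Gamma))\cap L^2(t_0,T;H^4(\Gamma))\cap H^1(t_0,T;V),\\
&\mu\in L^\infty(t_0,T;V)\cap L^2(t_0,T;H^3(\Gamma))\cap H^1(t_0,T;V'),\\
&v\in L^\infty(t_0,T;V)\cap L^2(t_0,T;H^2(\Gamma))\cap H^1(t_0,T;L^2(\Gamma)).
\end{align*}
Moreover, $\|\vp(t)\|_{C(\Gamma)}\le1-\sigma$ on $[t_0,T]$, where $\sigma>0$ depends on the data, $t_0$ and $T$.
\item[(2)] Under (H4), for each $t_0>0$ there are $C,\sigma>0$, depending on the data and $t_0$, such that for all $t\ge t_0$
\[
\|u(t)\|_{H^1(\Omega)}+\|\vp(t)\|_{H^3(\Gamma)}+\|\mu(t)\|_V+\|v(t)\|_V\le C,\qquad\|\vp(t)\|_{C(\Gamma)}\le1-\sigma .
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Convergence to equilibrium]\label{thm:conv}
Assume (H1), (H2) and (H4). Let $W$ be real analytic on $(-1,1)$, and let $A(t)\le C(1+t)^{-\alpha}$ for some $\alpha>1$. For admissible data, as $t\to+\infty$,
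\[
(u,\vp,\mu,v,\eta)(t)\to(u_\infty,\vp_\infty,\mu_\infty,v_\infty,\eta_\infty)\quad\text{in }L^2(\Omega)\times H^2(\Gamma)\times L^2(\Gamma)^3 .
\]
Here $u_\infty,\mu_\infty,\eta_\infty$ are constants, $v_\infty\in H^2(\Gamma)$, and $\vp_\infty\in H^3(\Gamma)$ is a classical solution of
\[
-\DG\vp_\infty+W'(\vp_\infty)=\av{W'(\vp_\infty)},\qquad\av{\vp_\infty}=\av{\vp_0}.
\]
Furthermore,
\begin{gather*}
|\Omega|u_\infty+\int_\Gamma v_\infty\dS=\int_\Omega u_0\,\mathrm dx+\int_\Gamma v_0\dS,\qquad
\mu_\infty+\tfrac12\eta_\infty=\av{W'(\vp_\infty)},\\
2\DG v_\infty=\DG\vp_\infty,\qquad\eta_\infty=\tfrac2\delta\av{2v_\infty-1-\vp_0}.
\end{gather*}
\end{theorem}

\subsubsection{The reduced system}

A weak solution of the reduced system has $u\in H^1(0,T)$, satisfies \eqref{red}, and has surface components as in Definition \ref{def}, continuous in time as in Theorem \ref{thm:weak}. For $M>0$ and $m\in[0,1)$ we give
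\[
\mathcal V_{M,m}=\Big\{(\vp,v)\in\cK\times L^2(\Gamma):\ |\av\vp|\le m,\ 0\le\int_\Gamma v\dS\le M\Big\}
\]
the metric of $V\times L^2(\Gamma)$, in which it is complete.

\begin{theorem}[Existence and uniqueness]\label{thm:rweak}
Assume (H1) and let $(\vp_0,v_0)\in\mathcal V_{M,m}$. The reduced system has a unique global weak solution. For all $t\ge0$ it satisfies $0\le u(t)\le M/|\Omega|$ and
\begin{equation}\label{diss}
\|\vp(t)\|_V^2+\|v(t)\|^2+\int_t^{t+1}\big(\|\nG\mu\|^2+\|\nG(2v-\vp)\|^2\big)\,\mathrm ds\le K_1e^{-B_2t}+K_2 .
\end{equation}
Here $K_2$ depends only on $M$ and structural constants, and $K_1$ also on a bound for $\|\vp_0\|_V+\|v_0\|$.
\end{theorem}

Recall that a global attractor is a nonempty compact invariant set that attracts every bounded set.

\begin{theorem}[Global attractor]\label{thm:att}
Under (H1), the solution operators $\mathcal S(t)$ of the reduced system form a semigroup of continuous maps on $\mathcal V_{M,m}$ with continuous orbits. If (H2) also holds, this semigroup has a unique global attractor, which is connected and bounded in $H^3(\Gamma)\times V$.
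\end{theorem}

\section{Well-posedness of the Full Bulk-Surface Coupled System}\label{sec:well}

Assumption (H1) is in force from now on. For $g\in L^2(0,T;L^2(\Gamma))$, let $(P_g)$ denote \eqref{sys} with $q$ replaced by $g$. Its bulk part is a linear Neumann problem, and its surface part does not involve $u$.

\subsection{Existence and uniqueness}

\subsubsection{Differences of solutions}

Let $(u_i,\vp_i,v_i)$ be weak solutions of $(P_{g_i})$, $i=1,2$, and put
\[
w=u_1-u_2,\qquad\psi=\vp_1-\vp_2,\qquad z=v_1-v_2,\qquad f=g_1-g_2 .
\]

\begin{lemma}\label{lem:diff}
With a structural constant $C$, for almost all $t$,
\begin{align}
&\ddt\|\psi^\circ\|_*^2+\|\nG\psi\|^2\le C\big(\|\psi^\circ\|_*^2+\|z^\circ\|_*^2\big)+2|\av\psi|\,\|F'(\vp_1)-F'(\vp_2)\|_{L^1(\Gamma)},\label{d1}\\
&\delta\ddt\|z\|^2\le\tfrac12\|\nG\psi\|^2+2\delta(f,z).\label{d2}
\end{align}
If the initial data coincide, then for every $\varepsilon>0$ there is $\lambda>0$, depending only on $\varepsilon$ and structural constants, such that
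\begin{equation}\label{lip}
\int_0^Te^{-\lambda t}\big(\|w\|^2+\|\psi\|^2+\|z\|^2\big)\,\mathrm dt\le\varepsilon^2\int_0^Te^{-\lambda t}\|f\|^2\,\mathrm dt .
\end{equation}
Moreover, $(P_g)$ has at most one weak solution with given data.
\end{lemma}

\begin{proof}
Testing the equation for $\psi$ with $\cN\psi^\circ$ gives
\[
\frac12\ddt\|\psi^\circ\|_*^2+\|\nG\psi\|^2+(F'(\vp_1)-F'(\vp_2),\psi^\circ)=\Big(\theta_0-\frac1\delta\Big)\|\psi^\circ\|^2+\frac2\delta(z^\circ,\psi^\circ).
\]
Monotonicity of $F'$ and \eqref{int} yield \eqref{d1}. Testing the equation for $z$ with $2\delta z$ gives
\[
\delta\ddt\|z\|^2=-8\|\nG z\|^2+4(\nG\psi,\nG z)+2\delta(f,z),
\]
and hence \eqref{d2}.

For equal initial data we have $\av\psi=0$. Put
\[
X=\|w\|_{L^2(\Omega)}^2+\|\psi\|_*^2+\delta\|z\|^2,\qquad N=\|w\|^2+\|\psi\|^2+\|z\|^2 .
\]
Add \eqref{d1}, \eqref{d2} and the bulk equation tested with $2w$. By Young's inequality,
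\[
X'+2D\|\nabla w\|_{L^2(\Omega)}^2+\tfrac12\|\nG\psi\|^2\le CX+\varepsilon^2\|f\|^2+C_\varepsilon N .
\]
By \eqref{int}, $(C_\varepsilon+1)N\le2D\|\nabla w\|_{L^2(\Omega)}^2+\frac12\|\nG\psi\|^2+C_\varepsilon'X$. Thus $X'+N\le\lambda X+\varepsilon^2\|f\|^2$ with $X(0)=0$. Multiplying by $e^{-\lambda t}$ and integrating gives \eqref{lip}, and also $X\equiv0$ when $f=0$.
\end{proof}

\subsubsection{Prescribed mass exchange}

\begin{proposition}\label{pro:g}
For admissible data, $(P_g)$ has a weak solution. Its norms in Definition \ref{def} are bounded in terms of the data, $T$, $p$ and a bound for $\|g\|_{L^2(0,T;L^2(\Gamma))}$. It has the continuity properties of Theorem \ref{thm:weak}-(1). The functions $\Phi=E(\vp)+\frac\delta8\|\eta^\circ\|^2$, $\mathcal F$ and $\mathcal E$ are absolutely continuous in time, and
\begin{equation}\label{en}
\Phi'+Y^2=(g,\eta^\circ),\qquad\mathcal F'+Y^2=(g,\eta),\qquad\mathcal E'+D\|\nabla u\|_{L^2(\Omega)}^2+Y^2=(g,\eta-u).
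\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. The gradient flow}. Linear theory provides $u$. We prescribe the means
\[
\av\vp=m_0:=\av{\vp_0},\qquad\av{v(t)}=\av{v_0}+\int_0^t\av g\,\mathrm ds,
\]
and define $\eta$ by \eqref{s.d}. Since $\eta^\circ=\frac2\delta(2v^\circ-\vp^\circ)$, we can regard $\Phi$ as a function of $x=(\vp^\circ,v^\circ)\in\mathcal H=V_0'\times V_0'$, equal to $+\infty$ unless $\vp\in\cK$ and $v^\circ\in L^2_0$.

The sublevel sets of $\Phi$ are bounded and weakly closed in $V\times L^2(\Gamma)$, so $\Phi$ is lower semicontinuous on $\mathcal H$. By \eqref{int}, the quadratic form $\frac12\|\nG\vp^\circ\|^2-\frac{\theta_0}2\|\vp^\circ\|^2+\lambda\|\vp^\circ\|_*^2$ is nonnegative for large $\lambda$. Hence $\Phi+\lambda|\cdot|^2$ is convex. Let $x$ be given by (T1), with forcing $(0,g^\circ)$ and $x(0)=(\vp_0^\circ,v_0^\circ)$.

\textbf{Step 2. The equations}. In (T1) take $y=s(\chi-\vp,\zeta)$, where $\chi\in\cK$, $\av\chi=m_0$, $\zeta\in L^2_0$ and $0<s<1$. Use the convexity of $J$, divide by $s$ and let $s\to0$. For almost all $t$ we find
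\[
J(\chi)-J(\vp)-\big(\theta_0\vp+\tfrac12\eta-\cN\partial_t\vp,\ \chi-\vp\big)+\big(\eta^\circ-\cN(g^\circ-\partial_tv^\circ),\ \zeta\big)\ge0 .
\]
The choice $\chi=\vp$ gives $\eta^\circ=\cN(g^\circ-\partial_tv^\circ)$, which is \eqref{s.d}. The choice $\zeta=0$ and Lemma \ref{lem:ell}-(3) give a number $c(t)$ such that $\mu:=c(t)-\cN\partial_t\vp$ satisfies
\begin{equation}\label{G}
-\DG\vp+F'(\vp)=G:=\mu+\theta_0\vp+\tfrac12\eta .
\end{equation}
This is \eqref{s.c}. Taking means in \eqref{G} shows that $c$ is measurable.

The derivative formula in (T1) now reads $\Phi'=-\|\partial_t\vp\|_*^2+\langle\partial_tv^\circ,\eta^\circ\rangle$, which is the first identity in \eqref{en}. The other two follow on adding
\[
\ddt\frac\delta8|\Gamma|\av\eta^2=|\Gamma|\av g\av\eta,\qquad
\frac12\ddt\|u\|_{L^2(\Omega)}^2+D\|\nabla u\|_{L^2(\Omega)}^2=-(g,u).
\]

\textbf{Step 3. Bounds}. By \eqref{int} and the boundedness of $W$ on $[-1,1]$,
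\[
|(g,\eta-u)|\le\|g\|^2+\tfrac D2\|\nabla u\|_{L^2(\Omega)}^2+C\mathcal E+C .
\]
Gronwall's lemma bounds $(u,\vp,v)$ in $L^\infty(0,T;L^2(\Omega)\times V\times L^2(\Gamma))$, and $\|\nabla u\|_{L^2(\Omega)}$ and $Y$ in $L^2(0,T)$. Since $|m_0|\le m<1$, Lemma \ref{lem:ell}-(2) controls the mean of $G$, so that
\begin{equation}\label{GY}
\|G\|_V+\|\mu\|_V\le C(1+Y).
\end{equation}
Lemma \ref{lem:ell}-(1) gives the remaining bounds on $\vp$ and $F'(\vp)$, and the equations give those on the time derivatives.

Finally, $u$, $\vp$ and $v$ are continuous with values in $L^2$, and $\vp$ is weakly continuous in $V$. As $\Phi$ is finite and continuous, $\vp(t)\in\cK$ for all $t$ and $\|\nG\vp\|$ is continuous. Thus $\vp\in C([0,T];V)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:weak}}

Let $\Sigma g=(u|_\Gamma,\vp,v)$ be given by the solution of $(P_g)$, and put $\mathcal Tg=q(\cdot,\Sigma g)$. The weak solutions of \eqref{sys} correspond exactly to the fixed points of $\mathcal T$ in $L^2(0,T;L^2(\Gamma))$. In particular, Proposition \ref{pro:g} applies to each of them.

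The map $\Sigma$ is continuous by \eqref{lip}. It is compact by Proposition \ref{pro:g}, the Aubin-Lions lemma and the trace inequality in \eqref{int}. By (H3), $\mathcal T$ is therefore continuous and compact. Let $|\cdot|_\lambda$ be the weighted norm in \eqref{lip}, with $\varepsilon=1/(2L)$. Then
\begin{equation}\label{ball}
|\mathcal Tg|_\lambda\le L\big(|1|_\lambda+|\Sigma0|_\lambda+\varepsilon|g|_\lambda\big)\le C_0+\tfrac12|g|_\lambda ,
\end{equation}
where $C_0$ depends on the data and $T$. So $\mathcal T$ maps the closed ball of radius $2C_0$ into itself, and Schauder's theorem proves (1).

If $q$ is Lipschitz, enlarge $L$ to exceed its Lipschitz constant. Then \eqref{lip} makes $\mathcal T$ a contraction, which proves (2). Under (H4), $q$ is Lipschitz, and \eqref{EE} is the last identity in \eqref{en}. The uniform bounds follow because $W$ is bounded below. \hfill$\square$

\subsection{Regularity}

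\begin{proposition}\label{pro:sm}
Let $(u,\vp,\mu,v,\eta)$ solve $(P_g)$, let $\|g\|_{L^2(0,T;L^2(\Gamma))}\le R$ and $0<\tau<T$. The following bounds hold on $(\tau,T)$, with constants depending on the data, $R$, $\tau$ and $T$.
\begin{itemize}
\item[(1)] $\vp$ is bounded in $L^\infty(H^2(\Gamma))\cap H^1(V)$, $\mu$ in $L^\infty(V)\cap L^2(H^3(\Gamma))$, and $v$ in $L^\infty(V)\cap L^2(H^2(\Gamma))\cap H^1(L^2(\Gamma))$.
\item[(2)] Under (H2), $|\vp|\le1-\sigma$ with $\sigma>0$, $\vp$ is bounded in $L^\infty(H^3(\Gamma))\cap L^2(H^4(\Gamma))$, and $\mu$ in $H^1(V')$.
\item[(3)] If $\|g(t)\|\le R(1+\|u(t)\|_{H^1(\Omega)})$ a.e., then $u$ is bounded in $L^\infty(H^1(\Omega))$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Write $\partial^h\vp=(\vp(\cdot+h)-\vp)/h$. Apply \eqref{d1} to the solution and its translate by $h$; the last term vanishes. Multiply by $t/h^2$ and integrate. For $t\le T-h$,
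\[
t\|\partial^h\vp(t)\|_*^2+\int_0^ts\|\nG\partial^h\vp\|^2\,\mathrm ds
\le C\int_0^T\big(\|\partial_t\vp\|_*^2+\|\partial_tv^\circ\|_*^2\big)\,\mathrm ds\le C .
\]
Letting $h\to0$ bounds $\partial_t\vp$ in $L^2(\tau,T;V)$ and $\|\nG\mu\|=\|\partial_t\vp\|_*$ in $L^\infty(\tau,T)$.

Next, $v$ solves the heat equation
\[
\partial_tv-\tfrac4\delta\DG v=g-\tfrac2\delta\DG\vp\in L^2(0,T;L^2(\Gamma)).
\]
The standard $L^2$ regularity estimate, applied to $tv$, gives the bounds on $v$. Hence $Y$ is bounded on $(\tau,T)$, and by \eqref{GY} so are $\|G\|_V$ and $\|\mu\|_V$. Lemma \ref{lem:ell}-(1) and $\DG\mu=\partial_t\vp$ give the rest.

(2) Separation follows from \eqref{G} and Lemma \ref{lem:ell}-(4). As $W\in C^3$ and $H^2(\Gamma)\subset W^{1,4}(\Gamma)$, the function $W'(\vp)$ is then bounded in $L^\infty(\tau,T;H^2(\Gamma))$. It remains to use
\[
-\DG\vp=\mu+\tfrac12\eta-W'(\vp),\qquad\partial_t\mu=-\DG\partial_t\vp+W''(\vp)\partial_t\vp-\tfrac12\partial_t\eta .
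\]

(3) Let $e^{tD\Delta}$ be the Neumann heat semigroup and $\Lambda=I-\Delta$. The spectral theorem gives $\|\Lambda^\beta e^{tD\Delta}\|_{\mathcal L(L^2(\Omega))}\le Ct^{-\beta}$ for $0<t\le T$ and $\beta=\frac12,1$. By \eqref{int}, the trace of $\Lambda^{1/2}e^{tD\Delta}\xi$ has norm at most $Ct^{-3/4}\|\xi\|_{L^2(\Omega)}$. By duality, a boundary source $g$, viewed in $H^1(\Omega)'$, satisfies $\|e^{tD\Delta}g\|_{H^1(\Omega)}\le Ct^{-3/4}\|g\|$. Duhamel's formula yields
\[
\|u(t)\|_{H^1(\Omega)}\le Ct^{-1/2}+C\int_0^t(t-s)^{-3/4}\big(1+\|u(s)\|_{H^1(\Omega)}\big)\,\mathrm ds,
\]
and (T4) finishes the proof.
\end{proof}

By continuity in time and weak lower semicontinuity, the pointwise bounds in Proposition \ref{pro:sm} hold for every $t\in[\tau,T]$. Here $\mu(t)$ and $\eta(t)$ are defined by their formulas in \eqref{sys}.

\medskip
\textbf{Proof of Theorem \ref{thm:reg}}. By \eqref{ball}, every fixed point satisfies $|g|_\lambda\le2C_0$. So (1) follows from Proposition \ref{pro:sm}. Under (H4), identity \eqref{EE} bounds the solution in the energy space, and gives
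\[
\int_0^{+\infty}\|q\|^2\,\mathrm dt\le\|A\|_{L^\infty}\int_0^{+\infty}A\|\eta-u\|^2\,\mathrm dt\le C,\qquad\|q\|\le C(1+\|u\|_{H^1(\Omega)}).
\]
Thus Proposition \ref{pro:sm} applies with $\tau=t_0$ on every interval $[s,s+t_0+1]$, with constants independent of $s\ge0$. This proves (2). \hfill$\square$

\section{Long-time Behavior of the Full System: the Equilibrium Case}\label{sec:conv}

\textbf{Proof of Theorem \ref{thm:conv}}. We work on $t\ge1$, where the bounds of Theorem \ref{thm:reg}-(2) hold. With $a(t)=(1+t)^{-\alpha}$ and $Z=Y+a$, they give $\|q\|\le Ca$. The equations and Poincar\'e's inequality then show that
\begin{equation}\label{Z}
\|\partial_t\vp\|_*+\|\partial_tv\|_{V'}\le CZ,\qquad\|E'(\vp)\|=\|\mu^\circ+\tfrac12\eta^\circ\|\le CY .
\end{equation}

\textbf{Step 1. A Lyapunov function}. By \eqref{en}, $\Phi'+\frac12Y^2\le C_1a^2$. Since $\Phi$ is bounded below and $a^2$ is integrable, $\Phi(t)$ has a limit $\Phi_\infty$. The function
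\[
\mathcal G(t)=\Phi(t)-\Phi_\infty+\big(C_1+\tfrac12\big)\int_t^{+\infty}a^2\,\mathrm ds
\]
tends to zero and satisfies $\mathcal G'\le-\frac14Z^2<0$. In particular $\mathcal G>0$.

\textbf{Step 2. A gradient inequality along the orbit}. We claim that there are $\rho\in(0,1)$, $C$ and $t_*$ such that
\begin{equation}\label{LS}
\mathcal G(t)^{1-\rho}\le CZ(t)\qquad\forall\,t\ge t_* .
\end{equation}
Otherwise there are times $t_n\ge n$ with $\mathcal G(t_n)^{1-1/n}>nZ(t_n)$, and so $Z(t_n)\to0$. Along a subsequence, $\vp(t_n)\to\psi$ in $H^2(\Gamma)$ with $\max|\psi|<1$. By \eqref{Z}, $E'(\psi)=0$. Since $\|\eta^\circ\|\le CY$, we also have $\Phi_\infty=E(\psi)$.

Now use Lemma \ref{lem:LS} and $\int_t^{+\infty}a^2\,\mathrm ds=Ca(t)^{2-1/\alpha}$. At $t=t_n$, for large $n$,
\[
\mathcal G\le C\big(Y^\gamma+Y^2+a^{2-1/\alpha}\big)\le CZ^\beta,\qquad\beta=\min\{\gamma,2-1/\alpha\}>1 .
\]
As soon as $\beta(1-1/n)\ge1$, this gives $nZ(t_n)<CZ(t_n)$ with $C$ independent of $n$. This is impossible, and \eqref{LS} follows.

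\textbf{Step 3. Convergence}. By Steps 1 and 2, $-(\mathcal G^\rho)'\ge cZ$ for some $c>0$, so $Z\in L^1(t_*,+\infty)$. By \eqref{Z}, $\vp(t)$ and $v(t)$ converge in $V'$. Being bounded in $H^3(\Gamma)$ and $V$, they converge in $H^2(\Gamma)$ and $L^2(\Gamma)$ respectively, and $\vp_\infty\in H^3(\Gamma)$. Thanks to separation, $\mu(t)$ and $\eta(t)$ converge in $L^2(\Gamma)$. Their limits are constant because $Y$ is integrable.

The bulk mean of $u$ converges by mass conservation. Let $\tilde u$ be $u$ minus this mean. Testing the bulk equation with $\tilde u$ gives
\[
\ddt\|\tilde u\|_{L^2(\Omega)}^2+c\|\tilde u\|_{L^2(\Omega)}^2\le C\|q\|^2\to0,
\]
so $\tilde u\to0$ in $L^2(\Omega)$.

The stated relations are the limits of the formulas for $\mu$ and $\eta$ and of the two conservation laws. Finally, $v_\infty=\frac\delta4\eta_\infty+\frac12(1+\vp_\infty)\in H^3(\Gamma)$, and $\vp_\infty$ is classical by Schauder estimates. \hfill$\square$

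\section{Reduced System in the Non-equilibrium Case}\label{sec:red}

\subsection{Well-posedness}

\textbf{Proof of Theorem \ref{thm:rweak}}.

\textbf{Step 1. Existence and uniqueness}. Integrating \eqref{s.d} over $\Gamma$ and using \eqref{red}, we see that the component $u$ of any solution satisfies
\begin{equation}\label{ode}
U'=-\frac{B_1|\Gamma|}{|\Omega|}U+(B_1U+B_2)\Big(\frac M{|\Omega|}-U\Big),\qquad U(0)=\frac1{|\Omega|}\Big(M-\int_\Gamma v_0\dS\Big).
\end{equation}
The right-hand side is positive at $U=0$ and negative at $U=M/|\Omega|$. So \eqref{ode} has a unique global solution $U$, with values in $[0,M/|\Omega|]$.

The function $q(t,v)=B_1U(t)-(B_1U(t)+B_2)v$ satisfies (H3), is Lipschitz in $v$, and does not involve the bulk unknown. Theorem \ref{thm:weak} therefore gives a unique solution of \eqref{s.c}--\eqref{s.d} with this $q$; the bulk problem decouples and is discarded. Both $\int_\Gamma v\dS$ and $M-|\Omega|U$ solve the linear equation $y'=B_1|\Gamma|U-(B_1U+B_2)y$ with the same initial value. Hence \eqref{red} holds with $u=U$.

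\textbf{Step 2. Dissipativity}. Constants in this step depend only on $M$ and structural constants. Insert $v=\frac\delta4\eta+\frac12(1+\vp)$ into $q$, and use $|\vp|\le1$ and $0\le u\le M/|\Omega|$. By \eqref{en},
\[
\mathcal F'+Y^2=(q,\eta)\le C\|\eta\|-\frac{\delta B_2}4\|\eta\|^2\le C-\frac{\delta B_2}8\|\eta\|^2 .
\]
Lemma \ref{lem:ell}-(2), applied to \eqref{G}, gives $E(\vp)\le C(1+Y)$. Therefore
\[
\mathcal F'+B_2\mathcal F+\tfrac12Y^2\le C .
\]
Since $\|\vp\|_V^2+\|v\|^2\le C\mathcal F+C'$ and $\nG(2v-\vp)=\frac\delta2\nG\eta$, Gronwall's lemma and an integration over $(t,t+1)$ give \eqref{diss}. \hfill$\square$

\subsection{Existence of the global attractor}

\textbf{Proof of Theorem \ref{thm:att}}. By Theorem \ref{thm:rweak}, $\mathcal S(t)$ is a semigroup on $\mathcal V_{M,m}$ with continuous orbits. Since $\|q\|\le C(1+\|v\|)$, estimate \eqref{diss} shows that Propositions \ref{pro:g} and \ref{pro:sm} apply uniformly for data in a bounded set.

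For two such solutions, $|u_1-u_2|\le C\|z\|$ by \eqref{red}. Hence
\[
\|q_1-q_2\|=\|B_1(u_1-u_2)(1-v_1)-(B_1u_2+B_2)z\|\le C\|z\| .
\]
Adding \eqref{d1} and \eqref{d2} and applying Gronwall's lemma, we get
\[
\|\psi^\circ(t)\|_*^2+\|z(t)\|^2\le C(t)\big(\|\psi^\circ(0)\|_*^2+\|z(0)\|^2+|\av{\psi(0)}|\big).
\]
The mean of $\psi$ is conserved, and for $t>0$ Proposition \ref{pro:sm}-(1) bounds $\psi(t)$ in $H^2(\Gamma)$. By interpolation, $\mathcal S(t)$ is continuous.

Now assume (H2). By \eqref{diss}, orbits from a bounded set satisfy $\|\vp(s)\|_V^2+\|v(s)\|^2\le K_2+1$ for all large $s$. Proposition \ref{pro:sm} on $[s,s+2]$, with $\tau=1$, then gives $R$ such that
\[
\mathcal B=\{(\vp,v)\in\mathcal V_{M,m}:\|\vp\|_{H^3(\Gamma)}+\|v\|_V\le R\}
\]
is absorbing. This set is compact, so (T5) yields the attractor, which lies in $\mathcal B$.

Finally, $\mathcal B$ is convex, and $\mathcal S(t)$ and its orbits are continuous. So the sets $\overline{\bigcup_{t\ge s}\mathcal S(t)\mathcal B}$ are connected. They decrease with $s$ and are compact for large $s$. Their intersection, the attractor, is therefore connected. \hfill$\square$

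\end{document}
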